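# A short proof of the Pestov–Uspenskij approximation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pestov and Uspenskij proved that every representation of a residually finite group by isometries of the Urysohn space is a pointwise limit of representations with finite range. We give a short proof that uses only the definitions. The earlier proofs construct an invariant path metric on a finite quotient. We instead write down an explicit almost equivariant embedding into a finite-dimensional space with the maximum norm. The same formula gives the optimal error bound.

## 1. Introduction

The Urysohn space $(\mathbb U,d)$ is the complete separable metric space with the following two properties.

* **Universality.** Every finite metric space embeds isometrically in $\mathbb U$.
* **Homogeneity.** Every isometry between finite subsets of $\mathbb U$ extends to an isometry of $\mathbb U$ onto itself.

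The group $\operatorname{Iso}(\mathbb U)$ carries the topology of pointwise convergence. The set $\operatorname{Rep}(\Gamma,\mathbb U)$ of homomorphisms $\Gamma\to\operatorname{Iso}(\mathbb U)$ is topologized as a subspace of $\operatorname{Iso}(\mathbb U)^\Gamma$. A group $\Gamma$ is *residually finite* if every finite subset of $\Gamma\setminus\{1\}$ is disjoint from the kernel of some homomorphism onto a finite group.

**Theorem** (Pestov–Uspenskij [PU, Theorem 1]). *If $\Gamma$ is residually finite, then the representations with finite range are dense in $\operatorname{Rep}(\Gamma,\mathbb U)$.*

The group $\Gamma$ need not be finitely generated or countable.

### Previous proofs

The proof in [PU] refines constructions of Pestov [P1, P2]. It has four ingredients.

1. A reduction to a single base point. This replaces $\Gamma$ by its free product with a free group, and uses Gruenberg's theorem [G] that free products of residually finite groups are residually finite.
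2. A perturbation. A small multiple of the discrete metric is added to the orbit pseudometric, and the perturbed configuration is realized in $\mathbb U$ near the original one [PU, Lemma 5].
3. A path metric. The perturbed metric is extended maximally from a finite set and pushed to a finite quotient. One then checks that no short cuts have appeared [PU, Lemma 4].
4. The extension of a finite group action from a finite subset to all of $\mathbb U$ [PU, Lemma 6]. This is deduced from a theorem of Uspenskij [U], which rests on Katětov's construction of $\mathbb U$ [K].

The most direct later argument I know is due to Alekseev and Thom [AT], following Doucha [D]. They show that every isometric action of a residually finite group has approximate local finite models. Their proof avoids ingredient 1. It still perturbs the metric and builds a path metric on a weighted graph, and it excludes short cuts by lifting paths to $\Gamma$. They do not treat $\mathbb U$. To deduce the Theorem from their models, one also needs the realization in ingredient 2 and the extension in ingredient 4.

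The known results on *exact* finite models do not cover the Theorem. Solecki's theorem on extending partial isometries [S], which has a short proof in [HKN], does not control the relations among the extensions. Rosendal [R] showed that all isometric actions of $\Gamma$ have exact finite models if and only if $\Gamma$ has the Ribes–Zalesskiĭ property. That property is strictly stronger than residual finiteness.

### What is new

Ingredients 1–3 are replaced by one formula, (1) below, and three immediate checks (Lemma 1). The formula maps into $\mathbb R^N$ with the maximum norm, on which the finite group permutes coordinates. So there is no invariant metric to construct, and there are no paths to lift. It handles all base points at once, so no free product is needed. It preserves the given distances exactly, so no perturbation is needed.

Ingredient 4 is proved rather than quoted (Lemma 2). Its statement is known, but the short proof given here needs neither Katětov functions nor the uniqueness theorem for $\mathbb U$.

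Section 2 is the entire proof, and it cites no results. Section 3 shows that the error bound it gives is optimal, and recovers the theorem of [AT].

The devices behind the proof are classical. Formula (1) combines the Fréchet–Kuratowski embedding $x\mapsto d(x,\cdot)$ with an infimal convolution of the kind used in McShane's extension formula [M]. The map $T$ in Lemma 2 is modelled on the usual map into a coinduced action. Residual finiteness is used as in [P2, PU], to obtain a finite quotient whose kernel avoids a large word ball.

## 2. The proof

All actions are by isometries. For a finite group $Q$ and a metric space $M$, give $M^Q$ the maximum metric and the action
$$(r\cdot v)(q)=v(r^{-1}q).$$
In the same way, for a finite set $B$, the group $Q$ acts on $\mathbb R^{Q\times B}$ with the maximum norm by $(r\cdot v)(q,b)=v(r^{-1}q,b)$. For a subset $S$ of a group, $S^k$ is the set of products of $k$ elements of $S$, and $S^0=\{1\}$.

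**Lemma 1.** *Let $\Gamma$ act on a metric space $(X,d)$, let $1\in S=S^{-1}\subseteq\Gamma$, and let $n\ge1$ be an integer. Let $\pi\colon\Gamma\to Q$ be a homomorphism onto a finite group with $\ker\pi\cap S^{n-1}=\{1\}$. Let $B\subseteq X$ be finite and nonempty, and let $\varepsilon\ge\operatorname{diam}(B)/n$. Then there is a map $x\mapsto\Phi_x$ from $X$ to $\mathbb R^{Q\times B}$ that is isometric on $B$ and satisfies*
$$\|\pi(s)\cdot\Phi_x-\Phi_{sx}\|\le\varepsilon\qquad(s\in S,\ x\in X).$$

*Proof.* Let $\ell$ be the word length truncated at $n$:
$$\ell(g)=\min\bigl(\{k\ge 0: g\in S^k\}\cup\{n\}\bigr).$$
Then $\ell(1)=0$, and $\ell(g)=n$ for every other $g\in\ker\pi$. Also $|\ell(sg)-\ell(g)|\le1$ for $s\in S$ and $g\in\Gamma$. Define
$$\Phi_x(q,b)=\inf_{g\in\pi^{-1}(q)}\bigl(d(x,gb)+\varepsilon\,\ell(g)\bigr).\tag{1}$$

(a) Each coordinate is an infimum of nonnegative $1$-Lipschitz functions of $x$. Hence $\|\Phi_x-\Phi_y\|\le d(x,y)$.

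(b) For $x,y\in B$ we have $\Phi_x(1,y)=d(x,y)$. Indeed, $g=1$ gives this value, and every other $g\in\ker\pi$ gives at least $\varepsilon n\ge d(x,y)$. Hence
$$\|\Phi_x-\Phi_y\|\ge\Phi_x(1,y)-\Phi_y(1,y)=d(x,y).$$
Together with (a), this shows that $\Phi$ is isometric on $B$.

(c) Let $s\in S$. Since $\pi^{-1}(\pi(s)q)=s\,\pi^{-1}(q)$ and $d(sx,sgb)=d(x,gb)$,
$$\Phi_{sx}(\pi(s)q,b)=\inf_{g\in\pi^{-1}(q)}\bigl(d(x,gb)+\varepsilon\,\ell(sg)\bigr).$$
Comparing term by term with (1), this differs by at most $\varepsilon$ from $\Phi_x(q,b)=(\pi(s)\cdot\Phi_x)(\pi(s)q,b)$. ∎

**Lemma 2.** *Let a finite group $Q$ act on a metric space $M$. Let $B\subseteq\mathbb U$ be finite, and let $x\mapsto\Phi_x$ be an isometric embedding of $B$ in $M$. Then there is an action $*$ of $Q$ on $\mathbb U$ such that*
$$d(q*x,\,y)=d_M(q\cdot\Phi_x,\,\Phi_y)\qquad(q\in Q,\ x,y\in B).\tag{2}$$

*Proof.* By universality, embed the finite invariant set $\{q\cdot\Phi_x: q\in Q,\ x\in B\}$ isometrically in $\mathbb U$. By homogeneity, we may arrange that $\Phi_x$ is sent to $x$ for every $x\in B$. Transporting the action gives an action $*$ of $Q$ on a finite set $Z$, with $B\subseteq Z\subseteq\mathbb U$, that satisfies (2).

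Next we extend this action to a finite set containing a prescribed point $u\in\mathbb U$. By homogeneity, choose for each $q\in Q$ an isometry $t_q$ of $\mathbb U$ with $t_q(z)=q^{-1}*z$ for all $z\in Z$. The map
$$T\colon\mathbb U\to\mathbb U^Q,\qquad T_x(q)=t_q(x),$$
is an isometric embedding. It is equivariant on $Z$, because
$$T_{r*z}(q)=(q^{-1}r)*z=T_z(r^{-1}q)=(r\cdot T_z)(q).$$
Apply the first paragraph to the restriction of $T$ to $Z\cup\{u\}$. This gives an action $*'$ on a finite subset of $\mathbb U$ containing $Z\cup\{u\}$. It extends $*$, since
$$d(r*'z,\ r*z)=d_{\mathbb U^Q}(r\cdot T_z,\ T_{r*z})=0\qquad(r\in Q,\ z\in Z).$$

Repeat this as $u$ runs through a dense sequence in $\mathbb U$. The union of the resulting actions is an action of $Q$ on a dense subset. It extends by continuity to the completion of that subset, which is $\mathbb U$. ∎

**Proof of the Theorem.** Let $f\in\operatorname{Rep}(\Gamma,\mathbb U)$, and write $gx$ for $f(g)x$. Given finite sets $S\subseteq\Gamma$ and $A\subseteq\mathbb U$, and $\varepsilon>0$, we need a representation $f'$ with finite range such that
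$$d(f'(s)a,\,sa)\le\varepsilon\qquad(s\in S,\ a\in A).$$
We may assume that $1\in S=S^{-1}$ and $A\neq\emptyset$. Put $B=SA\supseteq A$, and choose an integer $n\ge1$ with $n\varepsilon\ge\operatorname{diam}B$.

By residual finiteness, there is a finite quotient $\pi\colon\Gamma\to Q$ with $\ker\pi\cap S^{n-1}=\{1\}$. Take $\Phi$ from Lemma 1, and apply Lemma 2 to its restriction to $B$ to get an action $*$ of $Q$ on $\mathbb U$. The representation $f'(g)x=\pi(g)*x$ has finite range. For $s\in S$ and $a\in A$, both $a$ and $sa$ lie in $B$, so
$$d(f'(s)a,\,sa)=\|\pi(s)\cdot\Phi_a-\Phi_{sa}\|\le\varepsilon.\qquad∎$$

## 3. Two complements

Nothing in this section is needed for the Theorem.

### The error bound is optimal

The construction in [AT] achieves error $\varepsilon$ on a configuration of diameter $D$ using a quotient that is injective on $S^k$, for some $k\ge 2D/\varepsilon$. Formula (1) gives the exact constant.

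**Proposition.** *Let $\Gamma$ be residually finite, let $1\in S=S^{-1}\subseteq\Gamma$ be finite, and let $\pi\colon\Gamma\to Q$ be a finite quotient. Suppose that $\ker\pi$ contains a nontrivial element of $\langle S\rangle$, and let $n$ be the least $S$-length of such an element.*

1. *For every action of $\Gamma$ on $\mathbb U$ and every finite nonempty $A\subseteq\mathbb U$, there is an action $*$ of $Q$ on $\mathbb U$ with*
$$\max_{s\in S,\ a\in A}d(\pi(s)*a,\,sa)\le\frac{\operatorname{diam}(SA)}{n}.$$
2. *There are an action of $\Gamma$ on $\mathbb U$ and a finite set $A$ with $\operatorname{diam}(SA)=1$ such that this maximum is at least $1/n$ for every action $*$ of $Q$ on $\mathbb U$.*

*Proof.* For the first part, apply Lemmas 1 and 2 as above, with $B=SA$ and $\varepsilon=\operatorname{diam}(SA)/n$.

For the second part, take $1\ne g\in\ker\pi\cap S^n$ and a finite quotient $R$ of $\Gamma$ in which $g$ is nontrivial. Give $R$ the $\{0,1\}$-valued metric and identify it with a subset $A$ of $\mathbb U$. By Lemma 2, the left translation action of $R$ on $A$ extends to $\mathbb U$. Thus $\Gamma$ acts on $\mathbb U$, the set $A=SA$ is invariant and has diameter $1$, and $d(a,ga)=1$ for $a\in A$.

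Let $*$ be any action of $Q$ on $\mathbb U$, and let $\delta$ be the maximum in question. For $s\in S$, $h\in\Gamma$ and $a\in A$ we have $ha\in A$, so
$$d(\pi(sh)*a,\,sha)\le d(\pi(h)*a,\,ha)+d(\pi(s)*(ha),\,sha)\le d(\pi(h)*a,\,ha)+\delta.$$
By induction on word length, $d(\pi(g)*a,\,ga)\le n\delta$. Since $\pi(g)=1$, the left side equals $1$. ∎

### Arbitrary metric spaces

Lemma 1 alone gives the main theorem of [AT]. Let a residually finite group $\Gamma$ act on any metric space $X$. Let $A\subseteq X$ be finite and nonempty, let $1\in S=S^{-1}\subseteq\Gamma$ be finite, and let $\varepsilon>0$. Choose $B=SA$, $n$, $\pi$ and $\Phi$ as in the proof of the Theorem.

The group $\Gamma$ acts through $Q$ on the finite metric space $\{q\cdot\Phi_a: q\in Q,\ a\in A\}$. For $g,h\in S$ and $x,y\in A$ we have $d(gx,hy)=\|\Phi_{gx}-\Phi_{hy}\|$, and therefore
$$\Bigl|\,d(gx,hy)-\|\pi(g)\cdot\Phi_x-\pi(h)\cdot\Phi_y\|\,\Bigr|\le2\varepsilon.$$
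Since $\varepsilon$ is arbitrary, this is [AT, Theorem 1.1].
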